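\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\Laa}{\boldsymbol{\Lambda}}
\newcommand{\frX}{\mathfrak{X}}
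\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\unit}{\boldsymbol{1}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\Qy}{[\![Q,y]\!]}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\GM}{\operatorname{GM}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Asym}{\operatorname{Asym}}
\def\corr#1{\left\langle#1\right\rangle}

\begin{document}

\title[Hodge-theoretic mirror symmetry: a short proof]
{A Short Proof of Hodge-Theoretic Mirror Symmetry for Toric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Corti, Iritani and Tseng identified the big equivariant quantum
$D$-module of a semi-projective toric Deligne--Mumford stack with the Saito
structure of its Landau--Ginzburg mirror. We give a short proof of their
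theorem, including the grading, the Galois symmetry and the pairing. The
proof uses neither the mirror theorem for toric stacks nor Givental's cone.
Its geometric content is one localization computation, which shows that shift
operators act on orbifold quantum cohomology. The mirror theorem follows as
a by-product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\frX$ be a toric Deligne--Mumford stack with semi-projective coarse
moduli space. It need not be compact or weak Fano, and it may have a generic
stabilizer. According to Givental \cite{Givental:ICM} and Hori--Vafa
\cite{Hori-Vafa}, the mirror of $\frX$ is a Landau--Ginzburg potential. In
the big and equivariant setting this potential is
\[
F_\chi = F-\sum_{j=1}^n\chi_j\log x_j, \qquad
F=\sum_{\bk\in S} y_\bk Q^{\lambda(\bk)}x^\bk .
\]
Here $S$ is a finite set of lattice points in the support of the fan which
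contains the generators of the rays, $Q^{\lambda(\bk)}$ is a Novikov monomial,
and the $\chi_j$ are equivariant parameters. The Gauss--Manin system
$\GM(F_\chi)$ carries a connection $\nabla$, a grading $\Gr^{\rm B}$ and a
higher residue pairing $P$. The purpose of this paper is to give a simpler
proof of the main theorem of Coates--Corti--Iritani--Tseng
\cite[Theorems 1.1, 4.28, 6.11]{CCIT:Hodge}.

\begin{theorem}[see Theorems \ref{thm:mirror} and \ref{thm:pairing} for the
precise statements]
\label{thm:main}
There is a mirror map $\tau=\tau(y)$ such that
$(\GM(F_\chi),\nabla,\Gr^{\rm B},P)$ is isomorphic to the pull-back by $\tau$
of the big equivariant quantum connection of $\frX$, with its grading and its
Poincar\'e pairing. The mirror map and the isomorphism respect the Galois
symmetry.
\end{theorem}

The proof in \cite{CCIT:Hodge} starts from the mirror theorem of
\cite{CCIT:mirrorthm}. That theorem rests on a characterization of Givental's
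cone by poles, recursion relations and the twisted theories of the fixed
points. One then checks differential equations for a family of hypergeometric
series, proves that $\GM(F_\chi)$ is free, and applies Birkhoff factorization.
The pairings are compared by a separate study of the solutions of the
Gauss--Manin system and of their large radius limits.

The proof given here does not assume the mirror theorem. It has three steps.
\begin{itemize}
\item[(i)] The monomials of the mirror act on localized equivariant cohomology
by explicit shift operators. Localization on an $\frX$-bundle over $\PP^1$
shows that they preserve the image of the fundamental solution $M(\tau,z)$,
for every $\tau$ (Theorem \ref{thm:shift}).
\item[(ii)] At the fixed point given by a maximal cone $\sigma$ we put
$I=e^{(F-f_\sigma)/z}\cdot\unit$, where $f_\sigma$ is the mirror of the affine
chart of $\sigma$. If $I$ lies in the image of $M(\tau,z)$ up to some order,
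then by (i) the next error has at worst a simple pole at $z=0$, and a change
of $\tau$ removes it (Proposition \ref{pro:tau}). The mirror isomorphism is
$a\omega\mapsto M(\tau,z)^{-1}aI$.
\item[(iii)] The factorization $e^{F/z}=e^{f_\sigma/z}e^{(F-f_\sigma)/z}$
reduces the higher residue pairing to that of the $f_\sigma$, which is
computed by Stirling's formula (\S\ref{sec:pairing}).
\end{itemize}
The results that we quote are standard facts on toric stacks
(\S\ref{sec:toric}), the general properties of orbifold Gromov--Witten
invariants together with virtual localization
(\S\S\ref{subsec:qconn}--\ref{subsec:vloc}), and Stirling's formula. From
\cite{CCIT:Hodge} we assume only definitions. We do not revisit the
presentations and the convergence results of \cite[\S5, \S7]{CCIT:Hodge},
which build on Theorem \ref{thm:main}.

\begin{remark}
Several ideas in the proof come from earlier work.

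(1) Shift operators lift the Seidel representation \cite{Seidel}. They are due
to Okounkov--Pandharipande, Braverman--Maulik--Okounkov and Maulik--Okounkov
\cite{OP,BMO,MO}. For their role in mirror symmetry, see also Teleman
\cite{Teleman}.

(2) The closest work is that of Iritani \cite{Iritani:shift,Iritani:mirror},
who derived the mirror theorem and the mirror isomorphism for toric
\emph{manifolds} from shift operators. An extension to stacks was proposed in
\cite[Remark 1.5]{CCIT:Hodge}. Step (i) is the orbifold version of
\cite[Theorem 3.14]{Iritani:shift}, and we follow the argument given there.
Iritani obtains the mirror map by integrating commuting vector fields with
prescribed asymptotics. Step (ii) replaces that construction.

(3) Seidel elements of toric orbifolds were studied by Tseng--Wang
\cite{Tseng-Wang} and You \cite{You}. Gonz\'alez \cite{Gonzalez} defines shift
operators for orbifold quotients by counting twisted sections, and relates
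them to the quantum Kirwan map. A proof of the mirror theorem by quasimaps is
due to Cheong--Ciocan-Fontanine--Kim \cite{CCK}.

(4) Order-by-order corrections as in step (ii) are familiar from Birkhoff
factorization \cite{Coates-Givental}. Together with the operator
$e^{(F-f)/z}$, they appear in the perturbative theory of primitive forms
\cite{LLS,CMW}.

(5) The expansion of equivariant oscillatory integrals around products of
$\Gamma$-integrals goes back to Givental \cite{Givental:toric}. The
classification of critical points in \S\ref{sec:pairing}, and the closing
computation with Bernoulli polynomials and characters, are as in
\cite[\S6]{CCIT:Hodge}. We include their short proofs.
\end{remark}

\section{Toric stacks}
\label{sec:toric}

This section fixes notation, mostly that of \cite{CCIT:Hodge}, and introduces
a basis of cohomology adapted to shift operators. General references are
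\cite{BCS,CLS}.

\subsection{Stacky fans}
Let $\bN$ be a finitely generated abelian group of rank $n$. Let $\Sigma$ be a
rational simplicial fan in $\bN_\R$, and let $b_1,\dots,b_m\in\bN$ generate
its rays. We assume \emph{semi-projectivity}: the support $|\Sigma|$ is convex
of dimension $n$ and carries a strictly convex piecewise linear function. We
write $\overline\bk$ for the image of $\bk\in\bN$ in $\bN_\R$, and
$\bk\in\sigma$ if $\overline\bk\in\sigma$. We put
$\bN_+=\{\bk\in\bN:\overline\bk\in|\Sigma|\}$, and identify a cone with the
set of indices of its rays. \emph{The letter $\sigma$ always denotes a maximal
cone.} The additive group
\[
\G=\Bigl\{(\lambda,\bk)\in\C^m\times\bN:
\sum_i\lambda_i\overline b_i=\overline\bk\Bigr\}\Big/\sum_i\Z\,(e_i,b_i)
\]
acts on $\C^m$ through $e^{2\pi\iu\lambda}$. (This is the usual group
$H^{-1}([\Z^m\to\bN]\otimes^{\mathbb L}\C^\times)$, computed with the
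resolution $\Z\to\C$ of $\C^\times$.) The toric stack is
\[
\frX=[\cU_\Sigma/\G],\qquad \cU_\Sigma=\{Z\in\C^m:\{i:Z_i=0\}\in\Sigma\}.
\]
The torus $\T=\bN\otimes\C^\times$ acts on $\frX$ and on its coarse space $X$.

The classes $u_1,\dots,u_m$ of the toric divisors form a basis of
$H^2_\T(X,\C)=(\C^m)^\star$, and
$H_2(X,\R)=\{d\in\R^m:\sum_i d_i\overline b_i=0\}$. Fix an isomorphism
$\bN\cong\Z^n\times\bN_{\rm tor}$, with co-ordinates
$\chi=(\chi_1,\dots,\chi_n)$ on $\Z^n$. Then
$R_\T=H_\T^*({\rm pt})=\C[\chi]$, and $\chi_j=\sum_i(\chi_j\cdot b_i)u_i$ in
$H^2_\T(X,\C)$.

\subsection{The refined fan sequence}
Let $\Psi^\sigma\colon\bN_\R\to\R^m$ be the linear map with
$\Psi^\sigma(b_i)=e_i$ for $i\in\sigma$. Let $\Psi\colon|\Sigma|\to\R^m_{\ge0}$
be the map which equals $\Psi^\sigma$ on each $\sigma$, and put
$|\bk|=\sum_i\Psi_i(\bk)$. Define
\[
\OO=\sum_{\bk\in\bN_+}\Z\,(\Psi(\bk),\bk)\subset\Q^m\times\bN,\qquad
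\Laa=\{d:(d,0)\in\OO\}.
\]
The sequence $0\to\Laa\to\OO\to\bN\to0$ is exact. It splits, because
$\OO_{\rm tor}=0\times\bN_{\rm tor}$. The Mori cone $\NE$ is the sum over
$\sigma$ of the cones $\{d\in H_2(X,\R):d_i\ge0\text{ for }i\notin\sigma\}$,
and it is strictly convex. Put
\[
\Laa_+=\Laa\cap\NE,\qquad
\OO_+=\{(\lambda,\bk)\in\OO:\lambda\in\NE+\R^m_{\ge0}\}.
\]
If $\lambda\in\R^m_{\ge0}$ then
$\lambda-\Psi(\sum_i\lambda_i\overline b_i)\in\NE$. Hence
\begin{equation}
\label{eq:Oplus}
\OO_+=\bigsqcup_{\bk\in\bN_+}\bigl((\Psi(\bk),\bk)+\Laa_+\bigr).
\end{equation}
The elements of $\bN$ lying in $\sigma$ generate $\bN$, so
$(\Psi^\sigma(\bk),\bk)\in\OO$ for all $\bk\in\bN$. For $\bk\in\bN_+$ we
therefore have
\[
d_\sigma(\bk):=\Psi(\bk)-\Psi^\sigma(\bk)\in\Laa_+,
\qquad d_\sigma(\bk)=0\iff\bk\in\sigma .
\]
The class of a complete invariant curve in $X$ is of the form $d_\sigma(\bk)$
\cite[\S6.3]{CLS}, so $\Laa_+$ contains the degree of every stable map.

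\subsection{Orbifold cohomology}
A maximal cone $\sigma$ gives a $\T$-fixed point. Its stabilizer is
$\bN(\sigma)=\bN/\sum_{i\in\sigma}\Z b_i$, embedded in $\G$ by
$\bk\mapsto(\Psi^\sigma(\bk),\bk)$. The restriction $u_i(\sigma)$ of $u_i$ to
this point is the linear form $\Psi^\sigma_i$. The set
\[
\Bx(\sigma)=\{v\in\bN:0\le\Psi^\sigma_i(v)<1\text{ for all }i\}
\]
is a set of representatives for $\bN(\sigma)$. The components of the inertia
stack are indexed by $v\in\bigcup_\sigma\Bx(\sigma)$. The component $v$
corresponds to $g_v=(\Psi(v),v)\in\G$ and has age $|v|$. Let $\unit_v$ be its
identity class. By \cite{BCS,Jiang-Tseng,Liu}, the equivariant Chen--Ruan
cohomology $H:=H^*_{{\rm CR},\T}(\frX)$ is a free $R_\T$-module of finite
rank, and it has the $\C$-basis
\[
\phi_\bk=\prod_iu_i^{\lfloor\Psi_i(\bk)\rfloor}\,\unit_v,\qquad
\bk\in\bN_+,\quad v=\bk-\sum_i\lfloor\Psi_i(\bk)\rfloor b_i .
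\]
Restriction to the fixed points of the inertia stack gives
\[
H[z]\subset\cH:=H\otimes_{R_\T}\C(\chi,z)=\bigoplus_\sigma\cH_\sigma,\qquad
\cH_\sigma=\bigoplus_{v\in\Bx(\sigma)}\C(\chi,z)\,\unit_{\sigma,v}.
\]
We write $\alpha_\sigma\in\cH_\sigma$ and $\alpha_{\sigma,v}\in\C(\chi,z)$ for
the components of $\alpha\in\cH$. We extend the orbifold Poincar\'e pairing
bilinearly to $\cH$. The $\cH_\sigma$ are mutually orthogonal, and
\begin{equation}
\label{eq:Poincare}
(\unit_{\sigma,v},\unit_{\sigma,v'})=
\begin{cases}1/\mathsf e_{\sigma,v}&\text{if $v+v'=0$ in $\bN(\sigma)$,}\\
0&\text{otherwise,}\end{cases}
\qquad
\mathsf e_{\sigma,v}=|\bN(\sigma)|\prod_{i\in\sigma,\ \Psi_i(v)=0}u_i(\sigma).
\end{equation}

\subsection{A deformed basis}
For $\bk\in\bN$, let $v\in\Bx(\sigma)$ be its representative, write
$a_i=\Psi_i^\sigma(\bk)$, and set
\begin{equation}
\label{eq:bracket}
[\bk]_\sigma=\prod_{i\in\sigma}
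\frac{\prod_{0\le c<a_i}(u_i(\sigma)-cz)}{\prod_{a_i\le c<0}(u_i(\sigma)-cz)}
\;\unit_{\sigma,v},
\end{equation}
where $c$ runs over $a_i+\Z$. Then $\cH_\sigma$ is the $\C(\chi,z)$-vector
space with generators $[\bk]_\sigma$, $\bk\in\bN$, and relations
\begin{equation}
\label{eq:relation}
[\bk+b_i]_\sigma=\bigl(u_i(\sigma)-z\Psi^\sigma_i(\bk)\bigr)[\bk]_\sigma,
\qquad i\in\sigma .
\end{equation}
For $\bk\in\bN_+$ put $[\bk]=\sum_{\sigma\ni\bk}[\bk]_\sigma$.

\begin{lemma}
\label{lem:basis}
The classes $[\bk]$, $\bk\in\bN_+$, form a $\C[z]$-basis of $H[z]$. For each
$\sigma$, the classes $[\bk]_\sigma$ with $\bk\in\sigma$ are linearly
independent over $\C[z]$.
\end{lemma}

\begin{proof}
With $v$ as in the definition of $\phi_\bk$, we claim that
\[
[\bk]=\prod_{i=1}^m\ \prod_{0\le c<\Psi_i(\bk),\ c\in\Psi_i(\bk)+\Z}
(u_i-cz)\;\unit_v .
\]
The two sides agree at $\sigma$ if $\bk\in\sigma$. Otherwise $\Psi_i(\bk)>0$
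for some $i\notin\sigma$. The right-hand side then vanishes at $\sigma$,
because of the factor $u_i$ if $\Psi_i(\bk)\in\Z$, and because of $\unit_v$ if
not. This proves the claim, which shows that $\{[\bk]\}$ is unitriangular
with respect to $\{\phi_\bk\}$. In the same way the $[\bk]_\sigma$,
$\bk\in\sigma$, are unitriangular with respect to the distinct monomials
$\prod_{i\in\sigma}u_i(\sigma)^{\lfloor a_i\rfloor}\unit_{\sigma,v}$.
\end{proof}

\section{Toric Gromov--Witten theory and shift operators}

We recall what we need from Gromov--Witten theory \cite{AGV}, and then carry
out step (i).

\subsection{Parameters, grading and Galois symmetry}
Fix a finite set $G\subset\bN_+\setminus\{b_1,\dots,b_m\}$ and put
$S=\{b_1,\dots,b_m\}\cup G$. Take variables $y=(y_\bk)_{\bk\in S}$, with base
point $y^*$ given by $y^*_{b_i}=1$ and $y^*_\bk=0$ for $\bk\in G$. For a vector
space $V$, let $V\Qy$ be the space of formal series
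\[
\sum_{d\in\Laa_+}\sum_{\nu\in\Z_{\ge0}^S}v_{d,\nu}\,Q^d(y-y^*)^\nu,
\qquad v_{d,\nu}\in V .
\]
Let $\frakm$ be the maximal ideal of $\C\Qy$. The \emph{order} of a monomial is
the largest $q$ such that it lies in $\frakm^q$. All operators below are
$\frakm$-adically continuous. For $\rho\in H^2_\T(X,\C)$, the derivation
$\rho Q\partial_Q$ multiplies $Q^d$ by $\rho\cdot d$. We put
$\theta_\rho=z\,\rho Q\partial_Q+\rho$, an operator on $\cH\Qy$.

The grading operator $\Gr$ on $\cH\Qy$ is the Euler operator for the degrees
\[
\deg z=\deg\chi_j=1,\qquad\deg\unit_{\sigma,v}=|v|,\qquad
\deg Q^d=\sum_id_i,\qquad\deg y_\bk=1-|\bk|.
\]
A character $\xi\in\Hom(\G,\C^\times)=\Pic(\frX)$ gives a character of $\OO$
through the natural map $\OO\to\G$. The \emph{Galois action} of $\xi$ on
$\cH\Qy$ is $\C(\chi,z)$-linear and is given by
\[
\unit_{\sigma,v}\mapsto\xi(g_v)\unit_{\sigma,v},\qquad
Q^d\mapsto\xi(d,0)Q^d,\qquad y_\bk\mapsto\xi(\Psi(\bk),\bk)^{-1}y_\bk .
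\]
If $L_\xi$ is the line bundle defined by $\xi$, then
$\xi(g_v)=e^{2\pi\iu\operatorname{age}_v(L_\xi)}$ and
$\xi(d,0)=e^{2\pi\iu c_1(L_\xi)\cdot d}$. On a twisted curve, the degree of a
line bundle is congruent modulo $\Z$ to the sum of its ages at the markings
\cite[Theorem 7.2.1]{AGV}. So a stable map of degree $d$ with markings in the
sectors $v_1,\dots,v_l$ satisfies
\begin{equation}
\label{eq:selection}
(d,0)=g_{v_1}+\dots+g_{v_l}\quad\text{in }\G .
\end{equation}

\subsection{The quantum connection}
\label{subsec:qconn}
We write $\corr{\cdots}_{0,l,d}$ for the equivariant Gromov--Witten invariants
of $\frX$, defined by localization when $\frX$ is not compact. Descendant
classes $\psi$ refer to the coarse curve. Let $\tau\in\frakm H\Qy$. The
quantum product is defined by
\[
(\alpha\star_\tau\alpha',\alpha'')=\sum_{d,l}\frac{Q^d}{l!}
\corr{\alpha,\alpha',\alpha'',\tau,\dots,\tau}_{0,l+3,d}.
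\]
For a semi-projective target the evaluation maps are proper. Thus
$\alpha\star_\tau\alpha'$ is a push-forward, and lies in $H\Qy$ for
$\alpha,\alpha'\in H$. The pull-back of the quantum connection by $\tau$ is
given by the operators
\[
z\nabla^\tau_\rho=z\,\rho Q\partial_Q+(\rho+\rho Q\partial_Q\tau)\star_\tau,
\qquad
z\nabla^\tau_{y_\bk}=z\partial_{y_\bk}+(\partial_{y_\bk}\tau)\star_\tau
\]
on $H[z]\Qy$. For $\rho=\chi_j$ the first operator is multiplication by
$\chi_j$. Letting $\rho$ range over a complement to the span of the $\chi_j$
gives the connection in the $Q$-directions.

With dual bases $\{T_j\}$ and $\{T^j\}$, the fundamental solution is
\begin{equation}
\label{eq:M}
M(\tau,z)\alpha=\alpha+\sum_{(d,l)\ne(0,0)}\sum_j\frac{Q^d}{l!}
\corr{\alpha,\tau,\dots,\tau,\frac{T_j}{z-\psi}}_{0,l+2,d}T^j .
\end{equation}
By localization its coefficients are rational in $(\chi,z)$. So $M=M(\tau,z)$
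is an automorphism of $\cH\Qy$, equal to the identity modulo $\frakm$.

\begin{proposition}
\label{pro:M}
The fundamental solution has the following properties.
\begin{enumerate}
\item Its derivative in $\tau$ in the direction $\delta$ is
$z^{-1}M\circ(\delta\star_\tau)$. Moreover
$\theta_\rho\circ M=M\circ z\nabla^\tau_\rho$ and
$\partial_{y_\bk}\circ M=M\circ\nabla^\tau_{y_\bk}$.
\item $(M(\tau,z)\alpha,M(\tau,-z)\alpha')=(\alpha,\alpha')$.
\item If $\tau$ has degree one and is Galois invariant, then $M$ commutes with
$\Gr$ and with the Galois action.
\end{enumerate}
\end{proposition}

Parts (1) and (2) are the standard consequences of the topological recursion
relations and the divisor equation; see \cite[\S1]{Givental:elliptic} and
\cite[Proposition 2.4]{CIJ}. Part (3) follows from the virtual dimension
formula and \eqref{eq:selection}.

\subsection{Virtual localization}
\label{subsec:vloc}
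We use the formula of Graber--Pandharipande \cite{GP}, which is worked out for
toric stacks in \cite[\S9]{Liu}. It expresses an invariant as a sum of
integrals over the components of the torus-fixed locus. At a map
$f\colon C\to\frX$, the integrand is divided by the Euler class of the moving
part of $R\Gamma(C,f^*T\frX)+\operatorname{Def}(C)-\operatorname{aut}(C)$.

Suppose that the maps in a fixed component are cut in two at a distinguished
node. Let the node map to the fixed point $\sigma$, with monodromies
$\pm v\in\bN(\sigma)$ of order $r$ on its two branches. The halves are glued
over $B(\bN(\sigma)/\langle v\rangle)$ in the rigidified inertia stack
\cite[\S5]{AGV}, which gives a factor $|\bN(\sigma)|/r$. The normalization
sequence gives the Euler class of the $v$-invariant part of the tangent space
at $\sigma$. Smoothing the node gives $r/(-\psi-\psi')$, where $\psi,\psi'$
belong to the two branches. Altogether, the contribution of the component is
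that of the two halves, with the additional factor
\begin{equation}
\label{eq:node}
\frac{\mathsf e_{\sigma,v}}{-\psi-\psi'}
\end{equation}
in the integrand.

\subsection{Shift operators}
For $\bl\in\bN$, define an operator $x_\sigma^\bl$ on $\cH_\sigma$ by
\[
x_\sigma^\bl\cdot\varphi(\chi,z)[\bk]_\sigma
=\varphi(\chi-z\overline\bl,z)\,[\bk+\bl]_\sigma .
\]
The substitution sends $u_i(\sigma)$ to $u_i(\sigma)-z\Psi^\sigma_i(\bl)$, so
the relations \eqref{eq:relation} are respected. We obtain an action of the
group $\bN$ on $\cH_\sigma$.

\begin{definition}
For $\bl\in\bN_+$, the \emph{shift operator} on $\cH\Qy$ is the
$\C[z]\Qy$-linear map
$\cS_\bl=\bigoplus_\sigma Q^{d_\sigma(\bl)}x_\sigma^\bl$.
\end{definition}

\begin{theorem}
\label{thm:shift}
For all $\tau\in\frakm H\Qy$ and $\bl\in\bN_+$, the operator
$M(\tau,z)^{-1}\cS_\bl M(\tau,z)$ preserves $H[z]\Qy$.
\end{theorem}

\begin{proof}
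\emph{The Seidel space.} Consider the stacky fan in $\bN\oplus\Z$ with rays
\[
(b_i,0)\quad(1\le i\le m),\qquad b_0=(0,1),\qquad b_\infty=(\bl,-1),
\]
and with maximal cones $\sigma\cup\{0\}$ and $\sigma\cup\{\infty\}$. Its toric
stack $E$ is an $\frX$-bundle over $\PP^1$. The support is convex because
$b_0+b_\infty=(\bl,0)$ with $\bl\in\bN_+$. A strictly convex function for
$\Sigma$ extends to one for the new fan if we give it large values at $b_0$
and $b_\infty$. Hence $E$ is semi-projective.

Let $z$ be the equivariant parameter given by the projection
$\bN\oplus\Z\to\Z$. Let $\Phi$ be the substitution
$\chi\mapsto\chi+z\overline\bl$, acting on $\cH$ with the $\unit_{\sigma,v}$
fixed. The tangent weights of $E$ are $z$ and $u_i(\sigma)$ at
$\sigma\cup\{0\}$, and $-z$ and $\Phi u_i(\sigma)$ at $\sigma\cup\{\infty\}$,
where $i\in\sigma$. The equivariant cohomology and the invariants of the fibre
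$E_0$ are those of $\frX$, with $z$ adjoined. Those of the fibre $E_\infty$
are obtained from them by applying $\Phi$. The $\C$-linear lift
$\alpha\mapsto\hat\alpha$ given by $\phi_\bk\mapsto\phi_{(\bk,0)}$ satisfies
$\hat\alpha|_{E_0}=\alpha$ and $\hat\alpha|_{E_\infty}=\Phi\alpha$.

Let $d_*=(-\Psi(\bl),1,1)\in H_2(E,\Q)\subset\Q^{m+2}$. For
$\alpha,\alpha'\in H$, put
\[
Z=\sum_{d\in\Laa_+}\sum_{l\ge0}\frac{Q^d}{l!}
\corr{u_0\hat\alpha,\ u_\infty\hat\alpha',\
\hat\tau,\dots,\hat\tau}^E_{0,l+2,d_*+d}.
\]
Pushing forward along the proper evaluation map at the second marking gives a
non-localized class $\gamma$ on $E$, independent of $\alpha'$, with
$Z=(\gamma,u_\infty\hat\alpha')_E$. Since $u_\infty$ is the class of
$E_\infty$, we get
\[
\Phi^{-1}Z=(\gamma',\alpha'),\qquad
\gamma'=\Phi^{-1}(\gamma|_{E_\infty})\in H[z]\Qy .
\]
We shall show that
\begin{equation}
\label{eq:factor}
\Phi^{-1}Z=\bigl(\cS_\bl M(\tau,z)\alpha,\ M(\tau,-z)\alpha'\bigr).
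\end{equation}
By Proposition \ref{pro:M}(2) this gives $M^{-1}\cS_\bl M\alpha=\gamma'$, and
the theorem follows by $\C[z]\Qy$-linearity.

\smallskip
\emph{The fixed maps.} A torus-fixed map which contributes to $Z$ has domain
$C_0\cup C\cup C_\infty$. The component $C$ has degree one over $\PP^1$. The
part $C_0$ is either the first marking alone, or a fixed stable map to $E_0$
which carries the first marking and meets $C$ in a node. The same holds for
$C_\infty$, $E_\infty$ and the second marking. The other markings lie on $C_0$
and $C_\infty$.

The image of $C$ is the invariant curve of a cone $\sigma\times0$. This curve
has class $(-\Psi^\sigma(\bl),1,1)=d_*+d_\sigma(\bl)$ and normal bundle
$\bigoplus_{i\in\sigma}L_i$, where $c_1(L_i)=u_i$. Over
$\C^\times\subset\PP^1$ it is $\C^\times\times B\bN(\sigma)$. Its sections over
$\C^\times$ are classified by their monodromy $v\in\Bx(\sigma)$ at $0$. Each
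of them extends uniquely to a representable map from a twisted curve $C$, and
this map has automorphism group $\bN(\sigma)$. Let $v'\in\Bx(\sigma)$ be the
sector of $C$ at $\infty$. We apply \eqref{eq:selection} to $E$ and subtract
$(e_0+e_\infty,b_0+b_\infty)$, obtaining
$g_v+g_{v'}=-(\Psi^\sigma(\bl),\bl)$. Thus
\begin{equation}
\label{eq:vv}
v+\bl+v'=0\quad\text{in }\bN(\sigma).
\end{equation}

\smallskip
\emph{The vertical parts.} Fix $(\sigma,v)$. Since $C$ has tangent weight $z$
at $0$, the factor \eqref{eq:node} for a node of $E$ over $0$ is
$z\,\mathsf e_{\sigma,v}/(z-\psi)$. Its factor $z$ cancels the contribution
$1/z$ of the normal bundle of $E_0$ along $C_0$. By \eqref{eq:Poincare}, what
remains is the insertion on $C_0$ of the class dual to $\unit_{\sigma,v}$,
divided by $z-\psi$. Comparing with \eqref{eq:M}, we see that the sum over all
$C_0$ is $z\,(M(\tau,z)\alpha)_{\sigma,v}$. Here the factor $z$ comes from
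$u_0$, and the first term of \eqref{eq:M} accounts for the case where $C_0$ is
a point. Likewise the sum over all $C_\infty$ is
$-z\,\Phi(M(\tau,-z)\alpha')_{\sigma,v'}$. The factors $z$ and $-z$ cancel
against the moving part of $H^0(\PP^1,T\PP^1)$ on $C$. Therefore
\begin{equation}
\label{eq:Z}
Z=\sum_{\sigma,v}Q^{d_\sigma(\bl)}\,(M(\tau,z)\alpha)_{\sigma,v}\cdot
\mathsf h_{\sigma,v}\cdot\Phi(M(\tau,-z)\alpha')_{\sigma,v'},
\end{equation}
where $\mathsf h_{\sigma,v}=|\bN(\sigma)|^{-1}
\prod_{i\in\sigma}e(H^1(C,L_i))/e(H^0(C,L_i))$.

\smallskip
\emph{The section.} Put $a_i=\Psi_i^\sigma(v+\bl)$. The bundle $L_i|_C$ has
ages $\Psi_i(v)$ at $0$ and $\Psi_i(v')$ at $\infty$. So its push-forward to
the coarse curve $\PP^1$ is a line bundle with weights
$u_i(\sigma)-\Psi_i(v)z$ at $0$ and $\Phi u_i(\sigma)+\Psi_i(v')z$ at
$\infty$. After applying $\Phi^{-1}$, these become $u_i(\sigma)-a_iz$ and
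$u_i(\sigma)+\Psi_i(v')z$. By \eqref{eq:vv}, $-\Psi_i(v')$ is the largest
non-positive element of $a_i+\Z$. Hence the weights of the cohomology are
$u_i(\sigma)-cz$ with $c\in a_i+\Z$, where $a_i\le c\le0$ for $H^0$ and
$0<c<a_i$ for $H^1$. Using \eqref{eq:bracket} and \eqref{eq:Poincare}, we find
\[
\Phi^{-1}\mathsf h_{\sigma,v}=\frac1{|\bN(\sigma)|}\prod_{i\in\sigma}
\frac{\prod_{0<c<a_i}(u_i(\sigma)-cz)}{\prod_{a_i\le c\le0}(u_i(\sigma)-cz)}
=\bigl([v+\bl]_\sigma,\unit_{\sigma,v'}\bigr).
\]
Now $[v+\bl]_\sigma=x_\sigma^\bl\unit_{\sigma,v}$, and by \eqref{eq:vv} this
class pairs non-trivially only with $\unit_{\sigma,v'}$. So applying
$\Phi^{-1}$ to \eqref{eq:Z} gives \eqref{eq:factor}.
\end{proof}

\section{The Gauss--Manin system and the mirror isomorphism}

In this section we recall the mirror and carry out step (ii). No further
geometry is needed.

\subsection{The Landau--Ginzburg model}
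Write $w^{(\lambda,\bk)}$ for the monomials of $\C[\OO]$. Put $Q^d=w^{(d,0)}$,
$w_\bk=w^{(\Psi(\bk),\bk)}$ and $w_i=w_{b_i}$. By \eqref{eq:Oplus}, the
completed ring of functions on the mirror family, with $z$ adjoined, is
\[
A=\Bigl(\bigoplus_{\bk\in\bN_+}\C[z]\,w_\bk\Bigr)\Qy,\qquad
w_\bk w_\bl=Q^{\Psi(\bk)+\Psi(\bl)-\Psi(\bk+\bl)}w_{\bk+\bl}.
\]
A splitting $\varsigma\colon\bN\to\OO$ gives fibre co-ordinates
$x^\bk=w^{\varsigma(\bk)}$, and $w_\bk=Q^{\lambda(\bk)}x^\bk$ with
$\lambda(\bk)\in\Laa$. Let $x_1,\dots,x_n$ correspond to the basis of
$\Z^n\subset\bN$, and set
\[
F=\sum_{\bk\in S}y_\bk w_\bk,\qquad F_\chi=F-\sum_j\chi_j\log x_j,\qquad
\omega=\frac1{|\bN_{\rm tor}|}\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
For $\rho\in(\C^m)^\star$, let $\partial_\rho$ be the derivation of $A$ which
kills $z$ and $y$ and multiplies $w^{(\lambda,\bk)}$ by $\rho\cdot\lambda$.
Then $\partial_{\chi_j}=x_j\partial/\partial x_j$. If $\rho$ vanishes on
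$\varsigma(\bN)$, then $\partial_\rho$ is $\rho Q\partial_Q$ taken at fixed
$x$. Define commuting operators on $A\omega$ by
\[
z\nabla_\rho=z\partial_\rho+\partial_\rho F,\qquad
z\nabla_{y_\bk}=z\partial_{y_\bk}+w_\bk .
\]

The \emph{Gauss--Manin system} is the top cohomology of the relative
logarithmic de Rham complex with differential $zd+dF_\chi\wedge$. Explicitly,
\[
\GM(F_\chi)=A[\chi]\omega\Big/\sum_j(z\nabla_{\chi_j}-\chi_j)A[\chi]\omega
\;\cong\;A\omega,
\]
where $\chi_j$ acts on $A\omega$ as $z\nabla_{\chi_j}$. This is a module over
$R_\T[z]\Qy$. The Gauss--Manin connection consists of the $\nabla_{y_\bk}$ and
of the $\nabla_\rho$ for $\rho$ vanishing on $\varsigma(\bN)$. The operator
$\Gr^{\rm B}$ and the Galois action extend those on $\C[z]\Qy$ by the rules
$\deg w_\bk=|\bk|$ and $\xi\cdot w_\bk=\xi(\Psi(\bk),\bk)w_\bk$, with $\omega$
invariant of degree zero. In particular $F$ is Galois invariant of degree one.

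\begin{theorem}
\label{thm:mirror}
There exist a mirror map $\tau\in\frakm H\Qy$ and an $R_\T[z]\Qy$-linear
isomorphism
\[
\Theta\colon\GM(F_\chi)\longrightarrow H[z]\Qy,\qquad
\Theta(w_\bk\omega)\equiv[\bk]\mod\frakm,
\]
with the following properties.
\begin{enumerate}
\item $\Theta\circ\nabla_\rho=\nabla^\tau_\rho\circ\Theta$ and
$\Theta\circ\nabla_{y_\bk}=\nabla^\tau_{y_\bk}\circ\Theta$ for all $\rho$ and
all $\bk\in S$.
\item $\Gr\tau=\tau$.
\item $\Theta\circ\Gr^{\rm B}=\Gr\circ\,\Theta$.
\item $\tau$ is Galois invariant and $\Theta$ is Galois equivariant.
\end{enumerate}
\end{theorem}

Write $\tau=\sum_j\tau^jT_j$ in a homogeneous $R_\T$-basis of $H$. Then (2)
says that $\tau^j$ has degree $1-\deg T_j$ in $(Q,y,\chi)$. This is the
matching $\tau_*\cE^{\rm B}=\cE^{\rm A}$ of the Euler vector fields.

\subsection{The localization map}
Since $\Psi^\sigma$ is linear, the operators $\cS_\bk$ multiply in the same way
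as the $w_\bk$. So $w_\bk\mapsto\cS_\bk$ makes $\cH\Qy$ an $A$-module. On
$\cH_\sigma$ we have
$[\rho,x_\sigma^\bk]=z(\rho\cdot\Psi^\sigma(\bk))x_\sigma^\bk$, and therefore
\begin{equation}
\label{eq:commutator}
[\theta_\rho,a]=z\,\partial_\rho a\qquad\text{for }a\in A .
\end{equation}
The class $[\bk]_\sigma$ has degree $\sum_i\Psi_i^\sigma(\bk)$, and $\xi$ acts
on it by $\xi(\Psi^\sigma(\bk),\bk)$. Hence the module structure is compatible
with the gradings and with the Galois actions.

Put $f_\sigma=\sum_{i\in\sigma}w_i$. Since $d_\sigma(b_i)\ne0$ for
$i\notin\sigma$, the operator $F-f_\sigma$ on $\cH_\sigma\Qy$ vanishes modulo
$\frakm$. We may therefore define
\begin{equation}
\label{eq:I}
I=\sum_\sigma e^{(F-f_\sigma)/z}\,[0]_\sigma\in\cH\Qy,\qquad
\Loc(a\omega)=aI .
\end{equation}
The element $I$ is Galois invariant of degree zero. Modulo $\frakm$ we have
$I\equiv\unit$ and $w_\bk I\equiv[\bk]$. By \eqref{eq:relation},
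$\theta_\rho[0]_\sigma=(\partial_\rho f_\sigma)[0]_\sigma$. Together with
\eqref{eq:commutator}, this gives
\begin{equation}
\label{eq:ODE}
\theta_\rho I=(\partial_\rho F)I,\qquad z\partial_{y_\bk}I=w_\bk I,
\end{equation}
and then
\begin{equation}
\label{eq:Loc}
\theta_\rho\circ\Loc=\Loc\circ\,z\nabla_\rho,\qquad
\partial_{y_\bk}\circ\Loc=\Loc\circ\,\nabla_{y_\bk}.
\end{equation}

\subsection{The mirror map}
Let $\Delta_i=u_i-\cS_{b_i}|_{Q=0}$, a $\C[z]$-linear operator on $\cH$. It
vanishes on $\cH_\sigma$ if $i\notin\sigma$. By \eqref{eq:relation},
\[
\Delta_i[\bk]_\sigma=z\Psi_i^\sigma(\bk)[\bk]_\sigma
\qquad\text{for all $i$, $\sigma$ and $\bk$.}
\]

\begin{lemma}
\label{lem:pole}
Let $d\in\Laa$ be non-zero and let $\epsilon\in\cH$. If
$\eta_i:=(zd_i+\Delta_i)\epsilon$ lies in $H[z]$ for all $1\le i\le m$, then
$z\epsilon\in H[z]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basis} we can write $\eta_i=\sum_\bk\eta_{i,\bk}[\bk]$ with
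$\eta_{i,\bk}\in\C[z]$. Fix $\sigma$. Since $d$ is a non-trivial relation among
the $\overline b_i$, we have $d_j\ne0$ for some $j\notin\sigma$. Then
$z\epsilon_\sigma=(\eta_j)_\sigma/d_j$, which is a finite sum
$\sum_{\bk\in\sigma}g_{\sigma,\bk}[\bk]_\sigma$ with $g_{\sigma,\bk}\in\C[z]$.
Applying $zd_i+\Delta_i$ and comparing coefficients, we get
\[
\eta_{i,\bk}=(d_i+\Psi_i(\bk))\,g_{\sigma,\bk}
\qquad\text{for all $i$ and all $\bk\in\sigma$.}
\]
The vector $d+\Psi(\bk)$ is non-zero, as its $j$th entry is $d_j$. So
$g_{\sigma,\bk}=g_\bk$ is the same for all $\sigma\ni\bk$, and
$z\epsilon=\sum_\bk g_\bk[\bk]$.
\end{proof}

\begin{proposition}
\label{pro:tau}
There is a Galois invariant $\tau\in\frakm H\Qy$ of degree one such that
$\Upsilon:=M(\tau,z)^{-1}I$ lies in $H[z]\Qy$.
\end{proposition}

\begin{proof}
Suppose that $\tau$ is Galois invariant of degree one, and that all terms of
$\Upsilon$ of order less than $q$ have coefficients in $H[z]$. For $q=1$ this
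holds with $\tau=0$, because $\Upsilon\equiv\unit$ modulo $\frakm$. Let
$\Upsilon_q$ be the part of $\Upsilon$ of order $q$. By \eqref{eq:ODE}, the
operators
\[
\cD_i=\theta_{u_i}-\partial_{u_i}F\quad(1\le i\le m),\qquad
\cD'_\bk=(y_\bk-y_\bk^*)(z\partial_{y_\bk}-w_\bk)\quad(\bk\in S)
\]
annihilate $I$. So their conjugates $M^{-1}\cD_iM$ and $M^{-1}\cD'_\bk M$
annihilate $\Upsilon$. These conjugates preserve $H[z]\Qy$, by Proposition
\ref{pro:M}(1) and Theorem \ref{thm:shift}. Up to terms of higher order, they
act on a term $\epsilon\,Q^d(y-y^*)^\nu$ by
\[
\epsilon\mapsto(zd_i+\Delta_i)\epsilon\qquad\text{and}\qquad
\epsilon\mapsto z\nu_\bk\epsilon
\]
respectively. Taking the part of order $q$ of the equations for $\Upsilon$, we
see that for every term of $\Upsilon_q$ all of these images lie in $H[z]$. It
follows that $z\epsilon\in H[z]$. This is immediate if $\nu\ne0$, and
otherwise $d\ne0$ and Lemma \ref{lem:pole} applies.

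Put $\delta=(z\Upsilon_q)|_{z=0}\in\frakm^qH\Qy$. By Proposition
\ref{pro:M}(3), $\Upsilon$ is Galois invariant of degree zero, so $\delta$ is
Galois invariant of degree one. By Proposition \ref{pro:M}(1),
\[
M(\tau+\delta,z)^{-1}I\equiv\Upsilon-\delta/z\mod\frakm^{q+1},
\]
and $\Upsilon_q-\delta/z$ has coefficients in $H[z]$. Thus $\tau+\delta$
satisfies our hypothesis with $q+1$ in place of $q$. The successive
corrections converge $\frakm$-adically, and the limit is the required $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mirror}}
Take $\tau$ from Proposition \ref{pro:tau} and define
\begin{equation}
\label{eq:Theta}
\Theta=M(\tau,z)^{-1}\circ\Loc .
\end{equation}
Then $\Theta(a\omega)=(M^{-1}aM)\Upsilon$ lies in $H[z]\Qy$ by Theorem
\ref{thm:shift}. The map $\Theta$ is $\C[z]\Qy$-linear, and modulo $\frakm$ it
sends $w_\bk\omega$ to $[\bk]$. By Lemma \ref{lem:basis} it is an isomorphism
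modulo $\frakm$, so it can be inverted order by order.

Property (1) follows from \eqref{eq:Loc} and Proposition \ref{pro:M}(1). Its
case $\rho=\chi_j$ says that $\Theta$ is $R_\T$-linear. The assertions about
$\tau$ in (2) and (4) are part of Proposition \ref{pro:tau}. Both $\Loc$ and
$M$ respect the gradings and the Galois actions, and hence so does $\Theta$.
\qed

\begin{remark}
(1) Apply property (1) to $\omega$ and restrict to $Q=0$, $y=y^*$, $z=0$. This
gives $\partial\tau/\partial y_\bk=\phi_\bk$ at the base point. Thus $\tau$ is
a submersion once the $\phi_\bk$ with $\bk\in S$ generate $H$ over $R_\T$, and
the theorem then describes the whole big quantum connection.

(2) The maps $\Loc$, $\tau$ and $\Theta$ are those of \cite{CCIT:Hodge}. For
$i\in\sigma$, the relation \eqref{eq:relation} and the binomial series give
$e^{(y_{b_i}-1)w_i/z}[\bk]_\sigma
=y_{b_i}^{u_i(\sigma)/z-\Psi_i^\sigma(\bk)}[\bk]_\sigma$. Expanding the other
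exponentials in \eqref{eq:I}, we obtain
\[
\Loc(w_\bk\omega)_\sigma=Q^{d_\sigma(\bk)}\sum_\nu
\prod_{\bl}\frac{(y_\bl Q^{d_\sigma(\bl)})^{\nu_\bl}}{\nu_\bl!\,z^{\nu_\bl}}
\prod_{i\in\sigma}y_{b_i}^{u_i(\sigma)/z-\Psi_i^\sigma(\bk_\nu)}\,
[\bk_\nu]_\sigma .
\]
Here $\bl$ runs over $S\setminus\{b_i:i\in\sigma\}$, $\nu_\bl\in\Z_{\ge0}$, and
$\bk_\nu=\bk+\sum_\bl\nu_\bl\bl$. This is the restriction to $\sigma$ of the
series in \cite[Definition 4.17]{CCIT:Hodge}. The factorization
$\Loc=M\circ\Theta$ is unique, because $M=\operatorname{id}+O(z^{-1})$ while
the coefficients of $\Theta^{\pm1}$ are polynomial in $z$. Finally
$M\unit=\unit+\tau/z+O(z^{-2})$ determines $\tau$.

(3) In particular $zI$ is the extended $I$-function. The identity
$zI=zM(\tau,z)\Upsilon$ says that it lies on Givental's cone
\cite{Givental:symplectic}, after changing the sign of $z$. This is the mirror
theorem of \cite{CCIT:mirrorthm}, in the form used in \cite{CCIT:Hodge}.
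\end{remark}

\section{The higher residue pairing and the Poincar\'e pairing}
\label{sec:pairing}

It remains to carry out step (iii). Let $K$ be an algebraic closure of
$\C(\chi)$. In this section a bar over a series denotes the substitution
$z\mapsto-z$.

\subsection{Critical points}
Put $x_\sigma^\bk=w^{(\Psi^\sigma(\bk),\bk)}$ for $\bk\in\bN$. Then
$w_\bk=Q^{d_\sigma(\bk)}x_\sigma^\bk$, in agreement with the action of $w_\bk$
on $\cH_\sigma\Qy$. Inverting the $w_i$, $i\in\sigma$, in $\C[\OO_+]$ gives the
group ring $\C[\Laa_+][\bN]$ with basis $x_\sigma^\bk$. We call this the
\emph{chart of $\sigma$}, and use on it the fibre co-ordinates $t_i=\log w_i$,
$i\in\sigma$. The determinant of $(\overline b_i)_{i\in\sigma}$ is
$\pm|\bN(\sigma)|/|\bN_{\rm tor}|$, so
$\omega=\pm|\bN(\sigma)|^{-1}\bigwedge_{i\in\sigma}dt_i$. Up to a term which is
locally constant on the fibres, and which plays no role below,
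\begin{equation}
\label{eq:chart}
F_\chi=h_0+V,\qquad h_0=\sum_{i\in\sigma}\bigl(e^{t_i}-u_i(\sigma)t_i\bigr),
\qquad V=F-f_\sigma\in\frakm\,\C[\bN]\Qy .
\end{equation}
The critical points of $h_0$ over $K$ form the set
\[
\Crit(\sigma)=\{c\in\Hom(\bN,K^\times):c(b_i)=u_i(\sigma)\text{ for }i\in\sigma\},
\]
which is a torsor over the character group of $\bN(\sigma)$. At each of them
the Hessian is the invertible matrix $\operatorname{diag}(u_i(\sigma))$.

A \emph{critical point} of $F_\chi$ is a $\C\Qy$-algebra homomorphism
$p\colon A/zA\to K\Qy$ with $p(\partial_{\chi_j}F)=\chi_j$ for all $j$.

\begin{lemma}
\label{lem:crit}
Each $c\in\Crit(\sigma)$ lifts uniquely to a critical point of $F_\chi$ in the
chart of $\sigma$. This gives a bijection from $\bigsqcup_\sigma\Crit(\sigma)$
to the set of critical points of $F_\chi$.
\end{lemma}

\begin{proof}
The first statement is Hensel's lemma. Let $p$ be any critical point, and let
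$J$ be the set of $i$ for which $p(w_i)$ is a unit. Then $J$ is a cone, since
otherwise $\prod_{i\in J}w_i\in\frakm A$. Modulo $\frakm$ we have
$\chi_j\equiv\sum_{i\in J}(\chi_j\cdot b_i)p(w_i)$. As the $\chi_j$ are
linearly independent over $\Q$, the $\overline b_i$ with $i\in J$ span
$\bN_\Q$. So $J$ is a maximal cone $\sigma$, and $p$ lies in the chart of
$\sigma$ and in no other. By \eqref{eq:chart}, $p$ reduces modulo $\frakm$ to an
element of $\Crit(\sigma)$.
\end{proof}

\subsection{Formal stationary phase}
Let $h$ be a function with a non-degenerate critical point $p$. Translate the
co-ordinates $t$ so that $p$ is the origin, and write
$h=h(p)+\frac12\sum h_{ij}t_it_j+h_{\ge3}$. The formal expansion of
$\int e^{h/z}g\,dt$ at $p$, divided by $e^{h(p)/z}(-2\pi z)^{n/2}$, is the
termwise Gaussian integral
\[
\Asym_p(e^{h/z}g\,dt)=\frac1{\sqrt{\det(h_{ij})}}
\Bigl[e^{-\frac z2\sum h^{ij}\partial_{t_i}\partial_{t_j}}
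\bigl(e^{h_{\ge3}/z}g\bigr)\Bigr]_{t=0},
\]
where $(h^{ij})=(h_{ij})^{-1}$. This makes sense over any $\Q$-algebra which
contains the square root, and up to sign it is unchanged by linear changes of
co-ordinates. It obeys the two usual rules:
\begin{itemize}
\item[(a)] it vanishes if $e^{h/z}g$ has the form
$\partial_{t_i}(e^{h/z}\tilde g)$;
\item[(b)] if $h$, $g$ and $p$ depend on a parameter $s$, then the map
$e^{h/z}g\,dt\mapsto e^{h(p)/z}\Asym_p(e^{h/z}g\,dt)$ commutes with
$\partial_s$.
\end{itemize}
Indeed, for a fixed $p$ these are integration by parts and differentiation
under the integral sign for Gaussian integrals of polynomials, applied term by
term. A motion of $p$ contributes only a term of the form in (a).

Following \cite{Pham} and \cite[Definition 6.6]{CCIT:Hodge}, the \emph{higher
residue pairing} on $\GM(F_\chi)$ is
\[
P(\Omega_1,\Omega_2)=\sum_p\overline{\Asym_p(e^{F_\chi/z}\Omega_1)}\,
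\Asym_p(e^{F_\chi/z}\Omega_2)\in K[\![z]\!]\Qy,
\]
where $p$ runs over the critical points of $F_\chi$. The sign of the square
root cancels in each summand.

\subsection{Comparison of the pairings}

\begin{theorem}
\label{thm:pairing}
For $\Omega_1,\Omega_2\in\GM(F_\chi)$, we have
\[
P(\Omega_1,\Omega_2)=\bigl(\overline{\Loc(\Omega_1)},\Loc(\Omega_2)\bigr)
=\bigl(\overline{\Theta(\Omega_1)},\Theta(\Omega_2)\bigr).
\]
Here rational functions of $z$ are expanded at $z=0$.
\end{theorem}

\begin{proof}
The second equality follows from \eqref{eq:Theta} and Proposition
\ref{pro:M}(2). We prove the first. For $c\in\Crit(\sigma)$, define a
$\C(\chi,z)$-linear map
\[
\Pi_c\colon\cH_\sigma\to K(\!(z)\!),\qquad
\Pi_c[\bk]_\sigma=\Asym_c(e^{h_0/z}x_\sigma^\bk\,\omega).
\]
It respects the relations \eqref{eq:relation} by rule (a), because
\[
z\partial_{t_i}(e^{h_0/z}x_\sigma^\bk)=e^{h_0/z}\bigl(x_\sigma^{\bk+b_i}
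-(u_i(\sigma)-z\Psi_i^\sigma(\bk))x_\sigma^\bk\bigr).
\]

\emph{Reduction to the affine charts.} Let $p$ be the critical point of
$F_\chi$ which lifts $c$. Put $h_s=h_0+sV$. By Hensel's lemma, $c$ lifts to a
critical point $p_s$ of $h_s$ over $K[s]\Qy$, with $p_0=c$ and $p_1=p$. The
square root of the Hessian determinant lifts as well. The difference
$\kappa_s=h_s(p_s)-h_0(c)$ is independent of $z$ and vanishes modulo $\frakm$.
For $a\in A$, consider
\[
e^{\kappa_s/z}\Asym_{p_s}\bigl(e^{h_s/z}\cdot e^{(1-s)V/z}a\,\omega\bigr)
\in K[s](\!(z)\!)\Qy .
\]
The integrand does not depend on $s$, so by rule (b) neither does this
expression. We compare $s=1$ with $s=0$. Since
$\Loc(a\omega)_\sigma=e^{V/z}a\,[0]_\sigma$ and
$x_\sigma^\bk[0]_\sigma=[\bk]_\sigma$, we get
\[
\Asym_p(e^{F_\chi/z}a\,\omega)
=e^{-\kappa_1/z}\,\Pi_c\bigl(\Loc(a\omega)_\sigma\bigr).
\]
The factors $e^{\mp\kappa_1/z}$ cancel in $P$. By Lemma \ref{lem:crit}, it
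therefore suffices to prove that
\begin{equation}
\label{eq:local}
\sum_{c\in\Crit(\sigma)}\overline{\Pi_c\unit_{\sigma,v}}\;\Pi_c\unit_{\sigma,v'}
=(\unit_{\sigma,v},\unit_{\sigma,v'})\qquad\text{for }v,v'\in\Bx(\sigma).
\end{equation}

\emph{The affine charts.} We have $\unit_{\sigma,v}=[v]_\sigma$. In
co-ordinates centred at $c$,
\[
h_0-h_0(c)=\sum_{i\in\sigma}u_i(\sigma)(e^{t_i}-1-t_i),\qquad
x_\sigma^v=c(v)\,e^{\sum_i\Psi_i(v)t_i}.
\]
So $\Pi_c\unit_{\sigma,v}$ is a product of one-dimensional expansions. By
Stirling's formula \cite[5.11.8]{DLMF}, as $\mu\to+\infty$,
\[
\int_\R e^{-\mu(e^t-1-t)+at}\,dt=e^\mu\mu^{-\mu-a}\,\Gamma(\mu+a)
\sim\sqrt{2\pi/\mu}\;\gamma_a(-1/\mu),
\]
where $\gamma_a(\zeta)=\exp\bigl(-\sum_{k\ge2}\frac{B_k(a)}{k(k-1)}\zeta^{k-1}\bigr)$
and the $B_k$ are the Bernoulli polynomials. Taking $\mu=-u_i(\sigma)/z$, we
obtain
\[
\Pi_c\unit_{\sigma,v}=\pm\frac{c(v)}{|\bN(\sigma)|}\prod_{i\in\sigma}
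\frac{\gamma_{\Psi_i(v)}(z/u_i(\sigma))}{\sqrt{u_i(\sigma)}},
\]
with a sign independent of $v$.

By orthogonality of characters, $\sum_cc(v+v')$ vanishes unless $v+v'=0$ in
$\bN(\sigma)$. In that case $v+v'=\sum_{i:\Psi_i(v)\ne0}b_i$, so
\[
\sum_cc(v+v')=|\bN(\sigma)|\prod_{i:\Psi_i(v)\ne0}u_i(\sigma),
\]
and each pair $(\Psi_i(v),\Psi_i(v'))$ is either $(0,0)$ or of the form
$(a,1-a)$. The identities $B_k(1-a)=(-1)^kB_k(a)$, and $B_k(0)=B_k(1)$ for
$k\ge2$, give $\gamma_a(-\zeta)\gamma_{1-a}(\zeta)=1$ and $\gamma_0=\gamma_1$.
Hence the factors $\gamma$ cancel, and the left-hand side of \eqref{eq:local}
equals $1/\mathsf e_{\sigma,v}$. This agrees with \eqref{eq:Poincare}.
\end{proof}

Theorems \ref{thm:mirror} and \ref{thm:pairing} together prove Theorem
\ref{thm:main}.

\end{document}
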